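\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\title{Exponential metrics of log-correlated Gaussian fields\\ without conformal flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h^1,\dots,h^d$ be independent, or more generally exchangeable, log-correlated Gaussian fields on $\R^d$, $d\ge2$. We study the distance function of the anisotropic tensor $\sum_{i,j}\mathsf M_{ij}e^{\xi(h^i+h^j)}dx_idx_j$. Contreras Hip and Gwynne asked whether such a distance can be defined, and whether it is just the exponential metric of a single field. For small $\xi$, we prove that the natural approximations are tight and that every subsequential limit is a geodesic metric inducing the Euclidean topology. We then answer the second question in the negative. Along a set of scales whose density tends to one as $\xi\to0$, no limit is bi-Lipschitz equivalent, on any open set, to a Liouville quantum gravity metric or a higher-dimensional analog, whatever the parameter and the coupling. The proof shows that short paths break the symmetry between the coordinates. This produces a distance exponent which is too large for a scalar metric with the same fluctuations.
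\end{abstract}

\tableofcontents

\section{Introduction}

Liouville quantum gravity (LQG) is the random geometry whose formal metric tensor is $e^{\gamma h}(dx_1^2+dx_2^2)$, with $h$ a Gaussian free field. Its distance function was constructed in \cite{DDDF,GM}. For a log-correlated Gaussian field on $\R^d$, Ding, Gwynne and Zhuang \cite{DGZ} proved tightness of the analogous approximations, and Contreras Hip and Zhuang \cite{CZ} showed that the subsequential limits satisfy a list of axioms. In all of these works the tensor is a scalar multiple of the Euclidean one.

For $d\ge3$ most Riemannian metrics are not of this form, even locally. Nevertheless, Contreras Hip and Gwynne \cite{CG} showed, under natural axioms, that the scalar metrics approximate every boundedly compact continuous length metric with positive probability. So the support of the law cannot detect conformal flatness. This led them to consider \cite[Section 1.3]{CG} the tensor
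\begin{equation}\label{general}
\sum_{i,j=1}^d e^{\beta h_{i,j}}\,dx_i\,dx_j ,
\end{equation}
where the $h_{i,j}$ are coupled log-correlated fields. They asked whether \eqref{general} has a distance function, and whether this distance might simply be the scalar metric of some field built from the $h_{i,j}$.

We treat these questions for small $\beta$ and for couplings which favor no coordinate. The distance exists as a subsequential limit, as in \cite{DGZ}, and the approximations do not converge to a scalar metric.

\subsection{Field and metric definitions}

Fix $d\ge2$ and a smooth radial function $\mathfrak K\ge0$, supported in $B_{1/2}(0)$, with $\int\mathfrak K^2=1$. Let $W$ be a white noise on $\R^d\times(0,\infty)$. As in \cite{DGZ}, for integers $m\le n$ we put
\[
\phi_{m,n}(x)=\int_{2^{-n}}^{2^{-m}}\!\!\int_{\R^d}\mathfrak K\Big(\frac{y-x}t\Big)t^{-\frac{d+1}2}\,W(dy,dt),\qquad \phi_n=\phi_{0,n}.
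\]
Modulo constants, $\phi_{-\infty,\infty}$ is the whole-space log-correlated Gaussian field, and it differs from $\phi_{m,\infty}$ by a continuous function \cite[Remark 1.4]{DGZ}.

Positivity determines the form of \eqref{general}. Suppose that the regularized entries are jointly Gaussian and that the tensor is a.s.\ positive definite. Then the Gaussian variable $2h_{i,j}-h_{i,i}-h_{j,j}$ is a.s.\ nonpositive, hence deterministic. Assuming stationarity, and writing $\xi=\beta/2$ and $h^i=h_{i,i}$, we are led to
\begin{equation}\label{tensor}
g_n=\sum_{i,j=1}^d\mathsf M_{ij}\,e^{\xi(h_n^i+h_n^j)}\,dx_i\,dx_j ,
\end{equation}
where $\mathsf M$ is a fixed positive definite matrix. We allow any such $\mathsf M$. We take
\[
H_{m,n}=(h^1_{m,n},\dots,h^d_{m,n})=\Sigma^{1/2}\Phi_{m,n},\qquad H_n=H_{0,n},
\]
where the components of $\Phi_{m,n}$ are independent copies of $\phi_{m,n}$, $\Sigma_{ii}=1$, and $\Sigma_{ij}=\rho\in[-\frac1{d-1},1]$ for $i\ne j$. The reader may keep in mind the independent case $\rho=0$.

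Let $D_n^{\mathsf M}$ be the Riemannian distance of $g_n$, and write $D_n$ when $\mathsf M$ is the identity. We write $D_n(x,y;V)$ when paths must stay in $V$. Our normalization is
\[
\lambda_n=\E D_n(0,e_1;U),\qquad S=[-\tfrac12,\tfrac12]^d,\qquad U=S\cup(e_1+S).
\]
For $s\ge0$, let $D_n^{(s)}$ and $\lambda_n^{(s)}$ be the same objects for the scalar length element $e^{s\phi_n}|dx|$.

\begin{defn}\label{scalar}
A \textbf{scalar exponential metric} with parameter $s\ge0$ is a measurable map $h\mapsto D_h$, from distributions to metrics inducing the Euclidean topology, with the following properties whenever $h$ is a log-correlated field plus a random continuous function.
\begin{enumerate}
\item $D_h$ is a.s.\ a length metric.
\item For each open set $V$, the internal metric on $V$ is determined by $h|_V$.
\item Weyl scaling: a.s., $D_{h+f}$ is obtained by weighting $D_h$-lengths by $e^{sf}$, for all continuous $f$.
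\item For each $z$, a.s.\ $D_{h(\cdot+z)}=D_h(\cdot+z,\cdot+z)$.
\item There are constants $\mathfrak c_r>0$ such that the metrics $\mathfrak c_r^{-1}e^{-s\bar h_r}D_h(r\cdot,r\cdot)$, $r\le1$, are tight, and their limits are continuous metrics. Here $\bar h_r$ is the average of $h$ on $\partial B_r(0)$.
\end{enumerate}
\end{defn}

These are the axioms of \cite[Section 1.2]{CZ}. They cover the subcritical LQG metrics, the subsequential limits studied in \cite{DGZ,CZ}, and continuous metrics satisfying the strong axioms of \cite{CG}.

\subsection{Main results}

\begin{theorem}\label{tight}
For each $\e\in(0,1/100]$ there is $\xi_0>0$ such that for $\xi\le\xi_0$ the metrics $\lambda_n^{-1}D_n^{\mathsf M}$ are tight in the local uniform topology. Every subsequential limit $D$ is a.s.\ a boundedly compact geodesic metric. On each compact set it satisfies, with a random constant $C$,
\[
C^{-1}|x-y|^{1+4\e}\le D(x,y)\le C|x-y|^{1-4\e}.
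\]
\end{theorem}

We prove this for a general class of random Finsler metrics, described in Section \ref{sec:tight}. Our main result is that the limits include new random metrics.

\begin{theorem}\label{new}
Let $|\rho|<1$ and $\delta>0$. For all small enough $\xi>0$ there is a deterministic set $\mathcal N\subset\mathbb N$, of lower density at least $1-\delta$, such that every subsequential limit $D$ of $(\lambda_n^{-1}D_n^{\mathsf M})_{n\in\mathcal N}$ has the following properties.
\begin{enumerate}
\item Take any scalar exponential metric, with any parameter. Let $h$ be a log-correlated field plus a continuous function, coupled with $D$ in any way. Almost surely, there is no nonempty open set on which $D$ and $D_h$ are comparable up to multiplicative constants.
\item Almost surely, $(\R^d,D)$ has Hausdorff dimension strictly greater than $d$.
\end{enumerate}
In particular, $\lambda_n^{-1}D_n^{\mathsf M}$ does not converge in law to a scalar exponential metric.
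\end{theorem}

For $d\ge3$ we may take $\rho=-1/(d-1)$. Then $\det g_n$ is constant, so we obtain a fractal metric from tensors whose volume form is a fixed multiple of Lebesgue measure.

Behind Theorem \ref{new} is a comparison of exponents. Put $\chi(s)=\limsup_n(-n^{-1}\log\lambda_n^{(s)})$. In the notation of \cite{DGZ}, for small $s$ this is $(1-sQ(s))\log2$.

\begin{theorem}\label{exponent}
Let $|\rho|<1$. As $\xi\to0$, the upper and lower limits of $-n^{-1}\log\lambda_n$ are both $(1+o(1))\chi(\xi)$. Moreover $\chi(t\xi)\le(t+o(1))\chi(\xi)$, uniformly in $t\in[0,1]$.
\end{theorem}

\subsection{Interpretation of results}

The natural guess is that the anisotropy averages out and leaves the scalar metric of $d^{-1}\sum_ih^i$. For independent fields its exponent would be $\chi(\xi/\sqrt d)$. Theorem \ref{exponent} shows that paths do better. A path can optimize the single field $h^1$ on almost all scales. On the remaining fine scales, it uses cheap steps in direction $e_1$ to reach places where the other directions are cheap too.

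The law of the metric, however, remains symmetric. This limits the variance of the logarithm of small distances, and forces any scalar limit to have parameter at most $\theta\xi$, where
\begin{equation}\label{theta}
\theta^2=1-\tfrac12(1-\rho)(1-1/d)\in[\tfrac12,1).
\end{equation}
Such a metric has too small an exponent.

Our results are restricted to small $\xi$ and exchangeable couplings. We do not prove uniqueness of the limit, and we do not exclude scalar limits along the scales outside $\mathcal N$. As in the question of \cite{CG}, metrics are compared in the given coordinates, rather than up to abstract isometry.

The closest work on tightness is \cite{DGZ}, from which we take the white noise scheme and the chaining of internal point-to-point distances. The use of a variance bound in an induction over scales goes back to \cite{DD,DF,DDDF}. These papers use scalar weights and rotation invariance; our tightness argument needs neither. The path switching which gives a gain of order $\xi^{4/3}$ is due to Ding and Goswami \cite{DGo}, and our coarse-graining arguments are in the style of \cite{DG}. Other comparisons of scalar exponents appear in \cite{GP,CZ2,CC}. Matrix-valued log-correlated fields were used in \cite{CRV} to construct chaos measures. We know of no earlier construction of a distance function for \eqref{general}.

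\subsection{Outline}

Section \ref{sec:prelim} collects Gaussian and percolation estimates. Section \ref{sec:tight} proves Theorem \ref{tight}. In Section \ref{sec:new} we state three estimates on the normalizing constants and deduce Theorems \ref{new} and \ref{exponent}. These estimates are proved in Section \ref{sec:exp}, by comparison with a linear variational problem.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$ do not depend on $n$ or $\xi$ unless indicated. We write $|P|$ for the Euclidean length of a path, and $\int_P$ for integration against Euclidean length. The \emph{displacement} of a path is the distance between its endpoints. A \emph{cell} is a cube $z+S$ with $z\in\Z^d$. We write $\|f\|_\infty$ for the supremum of $|f|$ on $[-10,10]^d$, and $\|\cdot\|_p$ for the $L^p(\P)$ norm.

\subsection{White noise decomposition}

The covariance of $\phi_{m,n}$ is $\int_{2^{-n}}^{2^{-m}}\kappa((x-y)/t)\,dt/t$, where $\kappa=\mathfrak K*\mathfrak K$ takes values in $[0,1]$ and vanishes outside $B_1(0)$. Disjoint ranges of scales are independent, and $\phi_{m,n}$ has range of dependence $2^{-m}$. Its law is invariant under isometries, and $\phi_{m+k,n+k}(2^{-k}\cdot)$ has the law of $\phi_{m,n}$.

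For $0\le m<n$ and $t\ge0$, the Dudley and Borell--TIS inequalities \cite{AT} give
\begin{equation}\label{gauss}
\P\big(\|\phi_{m,n}\|_\infty>\sqrt{n-m}\,(C\sqrt n+t)\big)\le e^{-ct^2},\qquad
\P\big(\|\nabla\phi_{m,n}\|_\infty>2^n(C\sqrt n+t)\big)\le e^{-ct^2}.
\end{equation}
They also show that the oscillation of $\phi_n$ on a fixed ball of radius $C2^{-n}$ has bounded mean. Split $\phi_m$ at scale $(m-\lceil3\log_2k\rceil)\vee0$ and apply the two bounds in \eqref{gauss}. We find that, with probability tending to one as $k\to\infty$,
\begin{equation}\label{osc}
\text{for all $m\le k$, $\phi_m$ oscillates by at most $k^{2/3}$ on each ball of radius $k^22^{-m}$,}
\end{equation}
where balls are intersected with $[-10,10]^d$.

\subsection{Skeletons and percolation}

The \emph{$r$-skeleton} $x_0,\dots,x_N$ of a path $P$ is defined as follows. Let $x_0$ be its starting point. As long as the endpoint is outside $\overline B_r(x_i)$, let $x_{i+1}$ be the last point of $P$ in this ball. Consecutive points are at distance $r$, and distinct points are at distance at least $r$. For $i<N$, the \emph{$i$th arc} is the part of $P$ from $x_i$ until it next hits $\partial B_r(x_i)$. These arcs occupy essentially disjoint time intervals.

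The next lemma is a version of the greedy lattice animal bound \cite{CGGK}.

\begin{lemma}\label{perc}
Let $R,L\in\mathbb N$ and $r\in[1,2\sqrt d]$. Suppose that each cell is bad with probability at most $L^{-d}$, and that cells in the same residue class modulo $R$ are bad independently. Let $N_0\ge L$. With probability at least $1-e^{-N_0/L}$, every $r$-skeleton which starts in $S$ and has $N\ge N_0$ steps has at most $CR^dN/L$ points in bad cells. Here $C=C(d)$.
\end{lemma}

\begin{proof}
Tile space by boxes made of $L^d$ cells, and put $m=\lceil N/L\rceil$. The cells met by the skeleton lie in a connected union of at most $Cm$ boxes containing the origin. There are at most $C^m$ such unions. If $Y$ counts the bad cells in one of them, H\"older's inequality over the residue classes gives $\E e^{Y/R^d}\le e^{Cm}$. By Markov's inequality and a union bound, with the required probability $Y\le C'R^dm$ for all such unions and all $m\ge N_0/L$. Finally, a cell contains boundedly many skeleton points.
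\end{proof}

\begin{lemma}\label{coarse}
Let $0<\varrho<r\le1$, and let $\mathcal L$ assign a length measure to paths. Suppose that every path from a point $x\in\overline B_1(0)$ to $\partial B_\varrho(x)$ has $\mathcal L$-length at least $b\varrho$, and that $f$ oscillates by at most $\tau$ on each of these balls. Then
\[
\inf_{P:0\to\partial B_r(0)}\int_Pe^f\,d\mathcal L\ \ge\ be^{-\tau}\inf_{\Pi:0\to\partial B_{r-\varrho}(0)}\int_\Pi e^f .
\]
\end{lemma}

\begin{proof}
Stop $P$ when it first hits $\partial B_r(0)$, and compare each arc of its $\varrho$-skeleton with the chord $[x_i,x_{i+1}]$.
\end{proof}

\section{Tightness for anisotropic metrics}\label{sec:tight}

In this section we consider any continuous $F:\R^q\times\R^d\to[0,\infty)$ such that:
\begin{itemize}
\item[(F1)] $F(a,\cdot)$ is a norm for every $a$;
\item[(F2)] $F(a,v)\le e^{|a-b|}F(b,v)$ for all $a,b,v$;
\item[(F3)] for each signed permutation matrix $O$ there is $T\in O(q)$ with $F(Ta,Ov)=F(a,v)$ for all $a,v$.
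\end{itemize}
Let $\Phi$ consist of $q$ independent copies of $\phi$. Let $D_{m,n}$ be the metric with length element $F(\xi\Phi_{m,n}(x),dx)$, put $D_n=D_{0,n}$, and define $\lambda_n$ as before. The law of $D_n$ is invariant under translations and signed permutations. Constants below depend only on $d,q,\mathfrak K,\e$.

The tensor \eqref{tensor} with $\mathsf M=I$ corresponds to $F(a,v)^2=\sum_ie^{2(\Sigma^{1/2}a)_i}v_i^2$. The scalar metrics $D_n^{(s)}$ with $s\le\xi$ correspond to $F(a,v)=e^{sa/\xi}|v|$. A rotation invariant example is $F(a,v)^2=\int_{\mathbb S^{d-1}}e^{2\langle\omega,a\omega\rangle}\langle\omega,v\rangle^2d\omega$, with $a$ a symmetric matrix.

Put $p=10d^2/\e$ and $\eta=\xi^{1-4\e}$. Subdivide $5S$ into closed cubes of side $2^{-k}$, and let $\Delta_{n,k}$ be the largest internal $D_n$-diameter of these cubes. By \eqref{gauss}, for small $\xi$,
\begin{equation}\label{expmom}
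\big\|e^{\xi\|\Phi_k\|_\infty}\big\|_p\le2^{\e k}\qquad(k\ge0).
\end{equation}
Cutting $[0,e_1]$ into $2^k$ equal segments and using (F2), independence and scaling, we get
\begin{equation}\label{easy}
\lambda_n\le2^{\e k}\lambda_{n-k}\qquad(0\le k\le n).
\end{equation}

\begin{prop}\label{induct}
For small enough $\xi$, the following hold for every $n\ge0$.
\begin{itemize}
\item[(a)] $\lambda_{n-k}\le8\cdot2^{\e k}\lambda_n$ for $0\le k\le n$.
\item[(b)] $\|\Delta_{n,k}\|_p\le C2^{-(1-3\e)k}\lambda_n$ for $k\ge0$.
\item[(c)] $\|D_n(x,y;V)-\E D_n(x,y;V)\|_p\le C\xi\lambda_n$ for $V\in\{S,U,5S\}$ and $x,y\in V$.
\item[(d)] With probability at least $1-\xi$, every path which starts in $S$ and has sup-norm displacement at least $1$ has $D_n$-length at least $\lambda_n/4$.
\end{itemize}
\end{prop}

\subsection{Proof of Theorem \ref{tight}}

Assume Proposition \ref{induct}. Call a cell bad if the translate of the event in (d) fails. Lemma \ref{perc}, with $r=\sqrt d$, $R=5$ and a large constant $L$, shows the following for small $\xi$:
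\begin{equation}\label{long}
\P\big(\text{every path from $S$ with displacement $\ge t$ has $D_n$-length $\ge ct\lambda_n$}\big)\ge1-Ce^{-ct}.
\end{equation}

For $k\le n$, apply \eqref{long} to $D_{k,n}$ with $t=k^2$, in each of the $C2^{kd}$ rescaled cells meeting $5S$. For $k>n$, use instead that $D_{n,n}$ is the norm $F(0,\cdot)\ge\lambda_0|\cdot|_\infty$. Combining this with \eqref{expmom}, Markov's inequality and \eqref{easy} gives, for all $k\ge1$,
\begin{equation}\label{lower}
\P\big(D_n(x,y)\ge c2^{-(1+3\e)k}\lambda_n\text{ whenever }x\in5S,\ |x-y|\ge k^22^{-k}\big)\ge1-C2^{-k}.
\end{equation}

By (b), \eqref{lower} and translation invariance, $\lambda_n^{-1}D_n$ satisfies the two H\"older bounds of Theorem \ref{tight} with tight random constants. Tightness follows from the Arzel\`a--Ascoli theorem, and the bounds pass to the limit.

By \eqref{long}, every limit $D$ is boundedly compact, and $D_n$-midpoints of points in a compact set stay in a ball of tight radius. Hence $D$ has midpoints, so it is geodesic. All these arguments apply to $D_n^{\mathsf M}$, since $D_n^{\mathsf M}/D_n$ lies between two deterministic constants. \qed

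\subsection{Proof of Proposition \ref{induct}}

We use Pisier's Gaussian Poincar\'e inequality \cite{Pi}:
\[
\|Z-\E Z\|_p\le C_p\big\||\nabla Z|\big\|_p,
\]
where $|\nabla Z|$ is the Cameron--Martin norm of the gradient. Our distances $Z$ have the property that $\log Z$ is Lipschitz in the supremum norm of the field on $5S$. Thus the inequality applies to $Z$ and $\log Z$, by approximating the field with the partial sums of a Gaussian series expansion.

\begin{lemma}\label{grad}
Let $Z$ be a distance as in (c), or let $Z=D_n(S,\partial(3S))$. Assuming only (F1) and (F2),
\[
|\nabla Z|^2\le C\xi^2Z\sum_{k<n}\min(Z,\Delta_{n,k}).
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the length measure of a minimizing path, so that $\ell$ has mass $Z$. By (F2), adding $tf$ to $\Phi_n$ makes the distance at most $\int e^{\xi t|f|}d\ell$. Suppose that $f$ has Cameron--Martin norm one. Write $|f|=f\cdot\sigma$ with $|\sigma|=1$. Since the covariance is nonnegative, Cauchy--Schwarz gives
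\[
\Big(\int|f|\,d\ell\Big)^2\le\iint\operatorname{Cov}(\phi_n(x),\phi_n(y))\,\ell(dx)\ell(dy)\le\sum_{k<n}Z\sup_x\ell(\overline B_{2^{-k}}(x)).
\]
The support of $\ell$ in such a ball is covered by boundedly many cubes of the $k$th subdivision which lie in the allowed domain. Each has $\ell$-mass at most $\Delta_{n,k}$. Otherwise we could shorten the path between its first and last visits to the cube.
\end{proof}

We now argue by induction on $n$, proving the four assertions in order.

\medskip\noindent\emph{Proof of (a).} Let $k_0=\lceil3/\e\rceil$ and $1\le k\le\min(k_0,n)$. A path from $0$ to $e_1$ contains $2^k$ consecutive subpaths of sup-norm displacement at least $2^{-k}$. Apply (d) at level $n-k$ in every rescaled cell meeting $U$. With probability at least $1-C2^{k_0d}\xi$, we obtain $D_{k,n}(0,e_1;U)\ge\lambda_{n-k}/4$.

For small $\xi$, this event and the event $e^{-\xi\|\Phi_k\|_\infty}\ge3/4$ hold together with probability at least $2/3$. Therefore $\lambda_n\ge\lambda_{n-k}/8$. The same argument applies at all earlier levels. Iterating, $\lambda_{n-k}\le8^{\lceil k/k_0\rceil}\lambda_n$ for all $k\le n$.

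\medskip\noindent\emph{Proof of (b).} For $j\ge1$, let $E_j$ be the maximum of $D_n(z,z';\{z,z'\}+2^{-j}S)$ over neighboring points $z,z'\in2^{-j}\Z^d\cap5S$. Put $i=\min(j,n)$. By (c) at the earlier levels, $\|D_{n-i}(0,e_1;U)\|_p\le2\lambda_{n-i}$; this is trivial when $n-i=0$. Separating $\Phi_i$ from the finer scales and using \eqref{expmom} and (a), we get
\[
\|E_j\|_p\le C\,2^{\e j}\,2^{jd/p}\,2^{-j}\lambda_{n-i}\le C2^{-(1-3\e)j}\lambda_n .
\]

Let $x$ belong to a cube $B$ of the $k$th subdivision. For $j>k$, choose $x_j\in2^{-j}\Z^d$ in the interior of $B$ with $|x_j-x|_\infty\le2^{-j}$. Then $x_{k+1}$ is the center of $B$. The points $x_{j-1}$ and $x_j$ are joined by at most $3d$ edges between interior points of $2^{-j}\Z^d$, and the associated sets $\{z,z'\}+2^{-j}S$ lie in $B$. Hence $\Delta_{n,k}\le6d\sum_{j>k}E_j$, which gives (b).

\medskip\noindent\emph{Proof of (c).} Since $Z\le5^d\Delta_{n,0}$, Lemma \ref{grad} gives $|\nabla Z|\le C\xi\sum_k\Delta_{n,k}$. Apply (b) and Pisier's inequality. The constants do not grow with $n$, because earlier instances of (c) entered the proof of (b) only through the bound $C\xi\le1$.

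\medskip\noindent\emph{Proof of (d).} Let $2^{-k_\xi}\in(\xi/2,\xi]$. By (b), (c) and Markov's inequality,
\begin{equation}\label{markov}
\P(\Delta_{n,k_\xi}>\eta\lambda_n)+\P\big(|D_n(x,y;V)-\E D_n(x,y;V)|>\eta\lambda_n\big)\le C\xi^{10d^2}.
\end{equation}
We claim that $\E D_n(0,w;S)\ge\lambda_n/2$ for every $w\in\partial S$. By symmetry we may assume $w_1=1/2$. Reflection in $\{x_1=1/2\}$ fixes $w$ and exchanges $S$ with $e_1+S$. The triangle inequality through $w$ then gives $\lambda_n\le2\E D_n(0,w;S)$.

Apply \eqref{markov} to all $z\in2^{-k_\xi}\Z^d\cap S$ and $w\in2^{-k_\xi}\Z^d\cap\partial S$. Outside an event of probability $C\xi^{10d^2-2d}\le\xi$, we have $\Delta_{n,k_\xi}\le\eta\lambda_n$ and $D_n(z,z+w;z+S)\ge(\frac12-\eta)\lambda_n$ for all these pairs.

Given a path as in (d), let $z$ be a corner of a small cube containing its starting point, and stop it on hitting $\partial(z+S)$. Join its two ends to grid points $z$ and $z+w$ inside small cubes contained in $z+S$. Its length is at least $(\frac12-3\eta)\lambda_n\ge\lambda_n/4$. \qed

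\section{Ruling out a scalar limit}\label{sec:new}

From now on $D_n$ is the distance of \eqref{tensor} with $\mathsf M=I$, $|\rho|<1$, and $\e=1/100$. The notation $o(1)$ refers to $\xi\to0$. In Section \ref{sec:exp} we define a number $\alpha=\alpha(\xi)>0$ and prove the following three estimates.

\begin{prop}\label{pscalar}
We have $\chi(\xi)=(1+o(1))\alpha$. For all $s\in[0,\xi]$ and $n\ge0$,
\[
\lambda_n^{(s)}\ge c_\xi\exp\big(-(s/\xi+o(1))\alpha n\big),
\]
where $c_\xi>0$ and the $o(1)$ term do not depend on $s$ or $n$.
\end{prop}

\begin{prop}\label{pupper}
We have $\limsup_nn^{-1}\log\lambda_n\le-(1-o(1))\alpha$.
\end{prop}

\begin{prop}\label{plower}
There is $k_1=k_1(\xi)\ge1$ such that $\lambda_{n+k_1}\ge e^{-(1+o(1))\alpha k_1}\lambda_n$ for all $n\ge0$, with $o(1)$ independent of $n$.
\end{prop}

Theorem \ref{exponent} follows at once. For Theorem \ref{new} we also study the shell distances
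\[
X_k(x;D)=\log D\big(x+2^{-k}S,\ x+2^{-k}\partial(3S)\big).
\]
Let $\mathcal V$ be the set of functions $v:\R^d\to\R$ which are permutation invariant, nondecreasing in each coordinate, and satisfy $v(a+t\one)=v(a)+t$, where $\one=(1,\dots,1)$. Such functions are $1$-Lipschitz. Their gradients lie a.e.\ in the simplex of probability vectors.

\begin{prop}\label{pfluct}
Suppose that $\lambda_{n_j}^{-1}D_{n_j}\to D$ in law. There are deterministic $v_k\in\mathcal V$ and a coupling of $D$ with $(H_k(x))_{k\ge1,x\in\mathbb Q^d}$ such that for all $k\ge1$ and $x\in\mathbb Q^d$,
\[
\E\big|X_k(x;D)+k\log2-v_k(\xi H_k(x))\big|\le Ck^{1/4},\qquad
v_k(0)\ge\liminf_j\log\frac{\lambda_{n_j-k}}{\lambda_{n_j}}-C .
\]
\end{prop}

\begin{prop}\label{paxiom}
Consider a scalar exponential metric with parameter $s$, and let $h$ be $\phi_{0,\infty}$ plus a random continuous function. For each $x$, the variables $X_k(x;D_h)-s\phi_k(x)-\log\mathfrak c_{2^{-k}}$ are tight. If $s\le\xi_0$, then
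\[
\limsup_{k\to\infty}k^{-1}\log\big(2^k\mathfrak c_{2^{-k}}\lambda_k^{(s)}\big)\le0 .
\]
\end{prop}

\subsection{Proof of Theorem \ref{new}}

We assume the five propositions above. By passing to a joint subsequential limit, every limit of $\lambda_n^{-1}D_n^{\mathsf M}$ can be coupled with a bi-Lipschitz equivalent limit of $\lambda_n^{-1}D_n$. So it suffices to treat $\mathsf M=I$.

\medskip\noindent\emph{Step 1: choice of scales.} Put $\tau=(1-\theta)/2$, with $\theta$ as in \eqref{theta}. Let $\mathcal N$ be the set of $n$ such that
\begin{equation}\label{good}
\log(\lambda_{n-k}/\lambda_n)\ge(1-\tau)\alpha k\qquad\text{for all }k\in k_1\mathbb N\text{ with }k\le n .
\end{equation}
We bound its density by the argument of Pliss \cite{Pl}. Let $\delta'=o(1)$ bound the error terms in Propositions \ref{pupper} and \ref{plower}, and put
\[
y_n=\log(\lambda_n/\lambda_{n-k_1})+(1+\delta')\alpha k_1\ge0 .
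\]
Telescoping gives $\limsup_NN^{-1}\sum_{n=k_1}^Ny_n\le2\delta'\alpha k_1$. If $n\notin\mathcal N$, then the average of $y$ over some progression $n,n-k_1,\dots,n-(m-1)k_1$ exceeds $\tau\alpha k_1$. Working downward in each residue class, we cover $[0,N]\setminus\mathcal N$ by disjoint progressions of this kind. So the complement of $\mathcal N$ has upper density at most $2\delta'/\tau$, which is less than $\delta$ for small $\xi$.

Let $D$ be a limit along $\mathcal N$. By Proposition \ref{pfluct},
\begin{equation}\label{vk}
v_k(0)\ge(1-\tau)\alpha k-C\qquad(k\in k_1\mathbb N).
\end{equation}

\medskip\noindent\emph{Step 2: identifying the parameter.} Suppose that assertion 1 fails for a scalar metric with parameter $s$. Then there are $x\in\mathbb Q^d$ and an event $E$ of positive probability on which $X_k(x;D)-X_k(x;D_h)$ is bounded in $k$. Enlarge the probability space to carry both the coupling of Proposition \ref{pfluct} and a field $\phi_{0,\infty}$ which differs from $h$ by a continuous function.

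Put $\sigma_k=\sqrt{k\log2}$, $Z_k=H_k(x)/\sigma_k$ and $Z_k'=\phi_k(x)/\sigma_k$. Along a subsequence of $k_1\mathbb N$, the functions
\[
z\mapsto\frac{v_k(\xi\sigma_kz)-v_k(0)}{\xi\sigma_k}
\]
converge locally uniformly to some $\Psi\in\mathcal V$. By Propositions \ref{pfluct} and \ref{paxiom}, along this subsequence,
\begin{equation}\label{match}
\xi\Psi(Z_k)-sZ_k'-b_k\to0\ \text{ in probability on }E,\qquad
b_k=\frac{\log(2^k\mathfrak c_{2^{-k}})-v_k(0)}{\sigma_k}.
\end{equation}

Both $H_k(x)$ and $\phi_k(x)$ are Gaussian random walks. By R\'enyi's mixing theorem \cite{Re}, conditioning on a fixed event of positive probability does not change the limit law in the central limit theorem. Thus, given $E$, $Z_k$ converges in law to $Z\sim N(0,\Sigma)$, and $Z_k'$ to a standard Gaussian. It follows from \eqref{match} that $b_k$ is bounded and that $s^2=\xi^2\Var\Psi(Z)$.

Write $Z=\bar Z\one+\sqrt{1-\rho}\,Z^\perp$, where $Z^\perp$ is a standard Gaussian vector in $\one^\perp$ independent of $\bar Z$. Then
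\[
\Var\bar Z=1-(1-\rho)(1-1/d),\qquad\Psi(Z)=\bar Z+f(Z^\perp),\qquad f=\Psi(\sqrt{1-\rho}\,\cdot)|_{\one^\perp}.
\]
The orthogonal projection of a probability vector onto $\one^\perp$ has squared norm at most $1-1/d$. Hence $|\nabla f|^2\le(1-\rho)(1-1/d)$. The degree one part of the Hermite expansion of $f$ is a permutation invariant linear function on $\one^\perp$, so it vanishes. The expansion therefore gives $\Var f(Z^\perp)\le\frac12\E|\nabla f(Z^\perp)|^2$. We conclude that $s\le\theta\xi$.

\medskip\noindent\emph{Step 3: comparing exponents.} Propositions \ref{paxiom} and \ref{pscalar} now give
\[
\limsup_kk^{-1}\log(2^k\mathfrak c_{2^{-k}})\le(\theta+o(1))\alpha .
\]
Since $b_k$ is bounded along our subsequence, \eqref{vk} shows that the left side is at least $(1-\tau)\alpha$. As $1-\tau>\theta$, this is a contradiction for small $\xi$. The threshold for $\xi$ does not depend on the scalar metric. This proves assertion 1.

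\medskip\noindent\emph{Step 4: dimension.} By Proposition \ref{pfluct}, \eqref{vk} and translation invariance, for every $x$ and $k\in k_1\mathbb N$,
\[
\P\big(X_k(x;D)\le-k\log2+\alpha k/4\big)\le C_\xi k^{-1/2}.
\]
Apply Borel--Cantelli along $k=k_1j^3$, and then Fubini's theorem. Almost surely, for a.e.\ $x$ and all large $j$, the $D$-ball about $x$ of radius $(e^{\alpha/4}/2)^k$ lies in $x+2^{-k}(3S)$. So the lower local dimension of Lebesgue measure with respect to $D$ is a.e.\ at least $d/(1-\alpha/(4\log2))>d$. The mass distribution principle gives assertion 2. \qed

\subsection{Proof of Proposition \ref{pfluct}}

For $a\in\R^d$, let $Y_n^a$ be the distance from $S$ to $\partial(3S)$ when each $\xi h_n^i$ is replaced by $\xi h_n^i+a_i$. Put $u_n(a)=\E\log Y_n^a$. Then $u_n\in\mathcal V$. For permutation invariance, permute the spatial coordinates together with the fields.

Let $\Theta=\sup_k2^{k/2}\Delta_{n,k}/Y_n^0$. Proposition \ref{induct}(b) and \eqref{lower} imply
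\[
\E\log_+\Theta\le C,\qquad|u_n(0)-\log\lambda_n|\le C .
\]
The shift by $a$ changes lengths by a factor of at most $e^{|a|}$. Applying Lemma \ref{grad} to the shifted metric, we obtain
\begin{equation}\label{vara}
\Var\log Y_n^a\le C\xi^2\,\E\sum_{k\ge0}\min\big(1,e^{2|a|}2^{-k/2}\Theta\big)\le C(1+|a|),
\end{equation}
uniformly in $n$.

The oscillation of $H_k$ on $x+2^{-k}(3S)$ has bounded mean. Replace $H_k$ there by $H_k(x)$, condition on this value, and rescale. By \eqref{vara}, for $n\ge k$,
\[
\E\big|X_k(x;D_n)+k\log2-u_{n-k}(\xi H_k(x))\big|\le C\,\E(1+|H_k(x)|)^{1/2}\le Ck^{1/4}.
\]
By Proposition \ref{induct}(a) and \eqref{easy}, $u_{n-k}(0)-\log\lambda_n$ is bounded for each fixed $k$. Pass to a subsequence along which $u_{n-k}-\log\lambda_n\to v_k$ locally uniformly for every $k$, and along which $\lambda_n^{-1}D_n$ converges in law jointly with the variables $H_k(x)$. Fatou's lemma finishes the proof. \qed

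\subsection{Proof of Proposition \ref{paxiom}}

Let $h^0=\phi_{-\infty,\infty}$. The continuous function $(h^0-\bar h^0_{2^{-k}}-\phi_{k,\infty})(2^{-k}\cdot)$ has a law which does not depend on $k$. By axioms 3--5, the variables $X_k(x;D_{\phi_{k,\infty}})-\log\mathfrak c_{2^{-k}}$ are therefore tight, with laws independent of $x$. Another application of Weyl scaling gives the first assertion.

Call the cell $z+S$ bad if $X_k(2^{-k}z;D_{\phi_{k,\infty}})<\log(b\,\mathfrak c_{2^{-k}})$. For a small constant $b>0$ this has small probability, uniformly in $k$. By axiom 2, bad cells have finite range of dependence. Apply Lemma \ref{perc} with $r=2\sqrt d$, and take a union bound over starting cells. With probability tending to one, every path from $\overline B_1(0)$ with displacement $k^22^{-k}$ has $D_{\phi_{k,\infty}}$-length at least $b\,\mathfrak c_{2^{-k}}$.

By Weyl scaling, \eqref{osc} and Lemma \ref{coarse}, with probability tending to one,
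\[
D_{\phi_{0,\infty}}(0,\partial B_1(0))\ge b\,k^{-2}e^{-sk^{2/3}}\,2^k\mathfrak c_{2^{-k}}\,D_k^{(s)}(0,\partial B_{1/2}(0)).
\]
The left side is a fixed finite random variable. By \eqref{lower}, the last factor divided by $\lambda_k^{(s)}$ is bounded away from zero in probability. The second assertion follows. \qed

\section{Distance exponents}\label{sec:exp}

Recall that $\eta=\xi^{24/25}$. Put
\[
J=\lceil\xi^{-2/5}\rceil,\qquad K=J+\lceil2\log_2(1/\xi)\rceil .
\]
Let $\mathcal P$ be the set of polygonal paths from $0$ to $e_1$ of length less than $1+\xi^{1/2}$. Define
\begin{equation}\label{G}
\Gamma_s=\sup_{P\in\mathcal P}\Big(1-|P|-s\int_P\phi_J\Big),\qquad G(s)=\E\Gamma_s,\qquad\alpha=G(\xi)/K .
\end{equation}
The function $G$ is nonnegative and convex, and $G(0)=0$. Hence
\begin{equation}\label{convex}
G(s)\le(s/\xi)\,G(\xi)\qquad(0\le s\le\xi).
\end{equation}
The block length $J$ is small enough that we can linearize the exponential. It is also large enough that $G(\xi)$ will dominate the errors $\eta$ and $\xi^2K^2$.

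\subsection{Nearly straight paths}

\begin{lemma}\label{straight}
We have $\E\sup_{P\in\mathcal P}|\int_P\phi_J|=o(J)$. In particular, $\alpha=o(\xi)$.
\end{lemma}

\begin{proof}
Parametrize $P\in\mathcal P$ by arc length. For $t\in[0,1]$, let $(t,y(t))$ be the first point of $P$ with first coordinate $t$. The hitting time increases at least as fast as $t$. So the image of $dt$ is dominated by arc length, and
\[
\Big|\int_P\phi_J-\int_0^1\phi_J(t,y(t))\,dt\Big|\le\xi^{1/2}\|\phi_J\|_\infty .
\]
Since $\int|P'-e_1|^2=2(|P|-1)$, the total variation of $y$ is at most $2\xi^{1/4}$.

Fix an integer $l$. For $l\le k<J$, divide $[0,1]$ into intervals of length $\tau=2^{l-k}$. On each interval, replace $y$ by a point of $\tau\xi^{1/4}\Z^{d-1}$ nearest to its value at the left endpoint. The resulting function $\tilde y$ satisfies $\int|y-\tilde y|\le C\tau\xi^{1/4}$. Its jumps add up to at most $C/\tau$ lattice steps, so there are at most $e^{C/\tau}$ possibilities for $\tilde y$.

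For each possibility, $\int_0^1\phi_{k,k+1}(t,\tilde y(t))\,dt$ is a centered Gaussian of variance at most $C2^{-k}$. The expected maximum of their absolute values is at most $C(2^{-k}/\tau)^{1/2}=C2^{-l/2}$. By \eqref{gauss}, replacing $y$ by $\tilde y$ costs at most $C2^l\xi^{1/4}\sqrt J\le C2^l\xi^{1/20}$ in expectation, uniformly over paths.

Sum over $k$, and bound the first $l$ scales by $Cl$. After dividing by $J$, the upper limit as $\xi\to0$ is at most $C2^{-l/2}$. Now let $l\to\infty$.
\end{proof}

\subsection{Building paths by substitution}

Let $1\le J'<K'$ and $r=2^{-K'}$. Let $\mathcal I$ be a finite family of oriented segments of length $r$ in $\overline B_2(0)$, chosen as a measurable function of $\phi_{J'}$. We write $x_I$ for the initial point of a segment $I$, and $T_I$ for a measurably chosen similarity taking $[0,e_1]$ to $I$. When $I$ points in direction $e_1$, we take $T_I$ to have no rotation part.

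Start with $\mathcal I_0=\{[0,e_1]\}$. To form $\mathcal I_{m+1}$, replace each $I\in\mathcal I_m$ by $T_I(\mathcal I)$, where $\mathcal I$ is evaluated on the field $\phi_{mK',mK'+J'}\circ T_I$.

\begin{lemma}\label{subst}
The segments of $\mathcal I_m$ lie in $B_3(0)$. For every $s\in\R$,
\[
\E\sum_{I\in\mathcal I_m}\int_Ie^{s\phi_{mK'}}\le A(s)^m,\qquad\text{where}\quad
A(s)=2^{s^2(K'-J')/2}\,\E\Big[r\sum_{I\in\mathcal I}\sup_{B_{3r}(x_I)}e^{s\phi_{J'}}\Big].
\]
\end{lemma}

\begin{proof}
All descendants of $I\in\mathcal I_l$ lie in $B_{3r^l}(x_I)$. On the descendants of $I\in\mathcal I_{l+1}$, bound $e^{s\phi_{lK',lK'+J'}}$ by its supremum over the corresponding ball. The unused scales are independent of the construction, and contribute the factor $2^{ms^2(K'-J')/2}$. Given the earlier scales, each field $\phi_{lK',lK'+J'}\circ T_I$ has the law of $\phi_{J'}$. Take conditional expectations one generation at a time.
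\end{proof}

\begin{cor}\label{iterate}
Let $1\le J'\le J$ and $K'=J'+\lceil2\log_2(1/\xi)\rceil$. Let $P$ be a path from $0$ to $e_1$ of length at most $3/2$, determined by $\phi_{J'}$. There are polygonal paths $P_m\subset B_3(0)$ from $0$ to $e_1$, determined by $\phi$ on scales up to $mK'$ and made of segments of length $2^{-mK'}$, such that for $|s|\le\xi$,
\[
\E\int_{P_m}e^{s\phi_{mK'}}\le\Big(\E\Big[|P|+s\int_P\phi_{J'}\Big]+C\xi^2K'^2\Big)^m .
\]
\end{cor}

\begin{proof}
Let $\mathcal I$ consist of the chords of the $r$-skeleton of $P$, followed by two segments of length $r$ which end at $e_1$. Comparing chords with arcs gives
\[
r\sum_{I\in\mathcal I}\sup_{B_{3r}(x_I)}e^{s\phi_{J'}}\le e^{4r\xi\|\nabla\phi_{J'}\|_\infty}\int_Pe^{s\phi_{J'}}+2re^{\xi\|\phi_{J'}\|_\infty}.
\]
Now use $r\le\xi^22^{-J'}$, the inequality $e^x\le1+x+x^2e^{|x|}$, \eqref{gauss}, and Lemma \ref{subst}.
\end{proof}

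\subsection{Proof of Proposition \ref{pscalar}}

We first bound the change of the scalar distance over one block. For $s\in[0,\xi]$, put $\bar\lambda_n=\E D_n^{(s)}(0,e_1;5S)$. By Proposition \ref{induct}(d), $\lambda_n^{(s)}/8\le\bar\lambda_n\le\lambda_n^{(s)}$.

\begin{lemma}\label{block}
For all $n\ge0$ and $s\in[0,\xi]$, we have $\bar\lambda_{n+K}\ge e^{-G(s)-C\eta}\,\bar\lambda_n$.
\end{lemma}

\begin{proof}
We claim that, with probability at least $1-C\xi^{10d^2-2d}$,
\begin{equation}\label{round}
\text{every path from any $x\in S$ to $\partial B_1(x)$ has $D_n^{(s)}$-length at least $(1-C\eta)\bar\lambda_n$.}
\end{equation}
For $w$ in a $\xi$-net of the unit sphere, choose a rotation $O_w$ with $O_we_1=w$. For $z\in2^{-k_\xi}\Z^d\cap S$, the distance $D_n^{(s)}(z,z+w;z+O_w(5S))$ has the law of $D_n^{(s)}(0,e_1;5S)$. Apply \eqref{markov} to these $O(\xi^{-2d})$ distances. A path stopped on hitting $\partial B_1(x)$ can be extended, through boundedly many small cubes, to a path from some $z$ to some $z+w$ inside $B_2(z)$. This proves the claim.

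Let $r=2^{-K}$. Call a cell $r(z+S)$ bad if the rescaled version of \eqref{round} fails there for the field $\phi_{K,K+n}$, or if $\xi|\phi_{J,K}|>\eta$ somewhere in $r(z+3S)$. By \eqref{gauss} and scaling, the second event has probability smaller than any power of $\xi$. So Lemma \ref{perc} applies, after rescaling, with $R=2^{K-J}+4\le C\xi^{-2}$ and $L=\lceil\xi^{-2d-2}\rceil$.

Hence there is an event $E$ with $\P(E^c)\le C\xi$ on which
\[
\|\phi_J\|_\infty\le CJ,\qquad\|\nabla\phi_J\|_\infty\le2^JJ,
\]
and on which the $r$-skeleton of every path from $0$ to $e_1$ has at most a fraction $C\xi$ of its points in bad cells.

Work on $E$. Take a path from $0$ to $e_1$ in $5S$, and let $\Pi$ be the polygon through its skeleton and $e_1$. The weight $e^{s\phi_J}$ lies in $[1/2,2]$, and its logarithm oscillates by at most $\eta$ on balls of radius $r$. Summing over the arcs which start in good cells, we find that the $D_{n+K}^{(s)}$-length of the path is at least
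\[
(1-C\eta)\,\bar\lambda_n\int_\Pi e^{s\phi_J}.
\]
If $\Pi\in\mathcal P$, the integral is at least $1-\Gamma_s$, since $e^x\ge1+x$. Otherwise it is at least $(1+\xi^{1/2})e^{-C\xi J}$. This also exceeds $1-\Gamma_s$, because $|\Gamma_s|\le2\xi\|\phi_J\|_\infty$ and $\xi J=o(\xi^{1/2})$.

By Cauchy--Schwarz, $\E[|1-\Gamma_s|;E^c]\le C\xi$. Therefore $\bar\lambda_{n+K}\ge(1-G(s)-C\eta)\bar\lambda_n$. Finally, $G(s)^2\le C\xi^2J^2\le\eta$.
\end{proof}

Next we show that $G(\xi)$ dominates the errors, using the switching idea of \cite{DGo}. Let $P^\pm$ be the two-segment paths from $0$ to $e_1$ through $\frac12e_1\pm be_2$, where $b$ is small. Their lengths are at most $1+2b^2$. Choose $J'$ with $2^{-J'}\in(b/20,b/10]$. We claim that
\[
\Var\Big(\int_{P^+}\phi_{J'}-\int_{P^-}\phi_{J'}\Big)\ge cb .
\]
To see this, keep only the white noise with $t\in[2^{-J'},2^{1-J'}]$ and with $y$ within $t/2$ of the middle third of $P^+$. It does not affect $P^-$. Since $\mathfrak K\ge0$, its contribution is at least $c\iint\kappa((x-x')/t)\ge cb$, the integral being over that middle third.

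Let $P$ be whichever of the two paths has the smaller integral. Taking $b$ to be a small multiple of $\xi^{2/3}$ gives
\[
\E\Big[|P|+\xi\int_P\phi_{J'}\Big]\le1+2b^2-c\xi\sqrt b\le1-c'\xi^{4/3}.
\]
Here $K'=O(\log(1/\xi))$. Corollary \ref{iterate} and Proposition \ref{induct}(d) yield $\chi(\xi)\ge c\xi^{4/3}/\log(1/\xi)$. On the other hand, Lemma \ref{block} gives $\chi(\xi)\le(G(\xi)+C\eta)/K$. As $K\xi^{4/3}\asymp\xi^{14/15}$ and $\eta=\xi^{24/25}$, we conclude that
\begin{equation}\label{dominate}
\eta+\xi^2K^2=o(G(\xi)).
\end{equation}
The lower bound in Proposition \ref{pscalar} now follows by iterating Lemma \ref{block}, using \eqref{convex}, and using Proposition \ref{induct}(a) for $n<K$.

For the matching upper bound, choose $P\in\mathcal P$ within $\xi^2$ of the supremum defining $\Gamma_\xi$. The choice is measurable if we use rational vertices. Since $G(\xi)\ge0$, Lemma \ref{straight} gives $\E[|P|-1]=o(\xi J)$. Corollary \ref{iterate}, Lemma \ref{straight} and \eqref{dominate} produce paths $P_m$ such that, with $k=mK$,
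\begin{equation}\label{coarsepath}
\E\int_{P_m}e^{\xi\phi_k}\le e^{-(1-o(1))\alpha k},\qquad
\E\int_{P_m}e^{s\phi_k}\le e^{o(\xi)k}\quad(|s|\le\xi).
\end{equation}
The first bound and Proposition \ref{induct}(d) give $\chi(\xi)\ge(1-o(1))\alpha$. \qed

\subsection{Proof of Proposition \ref{pupper}}

Write $h^j=\rho h^1+\sigma\tilde h^j$ for $j\ge2$, where $\sigma=\sqrt{1-\rho^2}>0$. Each $\tilde h^j$ is a copy of $\phi$ independent of $h^1$. We first show that the cost in direction $e_j$ can be reduced at a rate of order $\xi$, which is much larger than $\alpha$.

\begin{lemma}\label{fine}
There are $K_1\in\mathbb N$ and $c=c(\rho)>0$ such that the following holds for small $\xi$. For each $j\ge2$ and $l\in K_1\mathbb N$, there is a random path from $0$ to $e_j$ in $B_3(0)$, moving only in directions $\pm e_1$ and $e_j$, along which
\[
\E\int e^{\xi h_l^1}|dx_1|\le2l\,e^{\xi^2l},\qquad\E\int e^{\xi h_l^j}|dx_j|\le e^{\xi^2l-c\xi l}.
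\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{subst} with $J'=1$ and $K'=K_1$. Let $\mathcal I$ be the subdivision of whichever of $[0,e_1]$ and $e_2+[0,e_1]$ has the smaller integral of $\phi_1$. These two integrals are independent nondegenerate Gaussians, so their minimum has mean $-c_1<0$. For small $s>0$,
\[
A(s)\le1-c_1s+C2^{-K_1}s+C_{K_1}s^2 .
\]
Fixing $K_1$ large, we obtain $A(s)\le e^{-c_1s/2}$ for all small $s>0$.

The family $\mathcal I_m$ can be completed to a path from $0$ to $e_1$ by segments parallel to $e_2$. Each generation adds total length at most $2$. Perform this construction for the field $\tilde h^j$, with $s=\sigma\xi$ and with $(e_j,e_1)$ in place of $(e_1,e_2)$. The path is independent of $h^1$. Integrating out $h^1$ gives both bounds.
\end{proof}

Let $k=mK$, and construct the path $P_m$ of \eqref{coarsepath} from $h^1$. Integrating out $\tilde h^j$, we get $\E\int_{P_m}e^{\xi h_k^j}\le e^{o(\xi)k}$ for $j\ge2$.

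Replace $P_m$ by a nearest-neighbor path in $2^{-k}\Z^d$, using boundedly many nearby edges for each of its segments. Then replace each edge parallel to $e_j$, $j\ge2$, by the rescaled path of Lemma \ref{fine}, built from $H_{k,k+l}$. The length element of $D_{k+l}$ is at most $\sum_ie^{\xi h^i_{k+l}}|dx_i|$. On the event \eqref{osc} for the fields $h^i_k$, the conditional expected length of the new path, given the first $k$ scales, is at most
\[
Cl\,e^{Ck^{2/3}+\xi^2l}\Big(\int_{P_m}e^{\xi h_k^1}+e^{-c\xi l}\sum_{j\ge2}\int_{P_m}e^{\xi h_k^j}\Big).
\]

Fix $\tau\in(0,1)$ and take $l=\tau k+O_\xi(1)$. Since $\alpha=o(\xi)$, for small $\xi$ the expression in parentheses has expectation at most $Ce^{-(1-o(1))\alpha k}$ for all large $k$. By \eqref{dominate}, $\xi^2=o(\alpha)$. Markov's inequality and Proposition \ref{induct}(d) now bound $\lambda_{k+l}$. Every large $n$ is $k+l+O_\xi(1)$ for such a pair, so \eqref{easy} gives
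\[
\limsup_nn^{-1}\log\lambda_n\le-\frac{1-o(1)}{1+\tau}\,\alpha .
\]
Since $\tau$ is arbitrary, the proposition follows. \qed

\subsection{Proof of Proposition \ref{plower}}

The length element of $D_{n+k}$ is at least $\exp(\min_i\xi h_k^i)$ times that of $D_{k,n+k}$. We smooth this minimum, and linearize it on a bounded number of long windows of scales.

Fix an integer $m\ge2$, put $k=ml$, and let $l\to\infty$. All events below have probability tending to one, uniformly in $n$. The constants $C$ do not depend on $m$, while constants in $O(\cdot)$ may. Put $Y_j=\xi H_{jl,(j+1)l}$ for $0\le j<m$. A chi-square tail bound on a grid of mesh $2^{-2k}$, together with \eqref{gauss}, gives
\[
\sum_{j<m}|Y_j(x)|^2\le Ckl\qquad\text{for all }x\in[-10,10]^d .
\]

Let $T=k/\sqrt m$ and $w(a)=-T\log\sum_ie^{-a_i/T}$. Then $w(a)\le\min_ia_i$ and $w(0)=-T\log d$. The gradient of $w$ is a probability vector, and its Hessian has norm at most $1/T$. Put
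\[
\nu_j(x)=\nabla w(\xi H_{jl}(x)),\qquad f_i=\sum_{1\le j<i}\nu_j\cdot Y_j .
\]
Apply Taylor's formula once for each window, and bound the first window by $|Y_0|\le C\sqrt{kl}$. This yields
\begin{equation}\label{taylor}
\min_i\xi h_k^i\ge f_m-Ck/\sqrt m .
\end{equation}

Put $\varrho_i=k^22^{-il}$ for $1\le i\le m$. By \eqref{osc}, on balls of radius $\varrho_i$ the function $\nu_i$ oscillates by $O(k^{-1/3})$ (for $i<m$), and $f_i$ oscillates by $O(k^{2/3})$.

For a fixed probability vector $\nu$, the field $\nu\cdot Y_i$ has the law of $s\phi_{il,(i+1)l}$, with $s=\xi(\nu^{\mathsf T}\Sigma\nu)^{1/2}\le\xi$. Apply \eqref{long} with $t=k^2$, after rescaling. Take a union bound over the $O(2^{dk})$ starting cells and over a $1/k$-net of vectors $\nu$. Approximating $\nu_i$ on each ball by a point of the net, we find that for $1\le i<m$, every path $P$ from a point $x\in\overline B_1(0)$ to $\partial B_{\varrho_i}(x)$ satisfies
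\[
\int_Pe^{\nu_i\cdot Y_i}\ge e^{-O(k^{2/3})}\varrho_i\inf_{s\le\xi}\lambda_l^{(s)} .
\]
In the same way, every such path with displacement $\varrho_m$ has $D_{k,n+k}$-length at least $c\varrho_m\lambda_n$.

Starting from \eqref{taylor}, apply Lemma \ref{coarse} successively at the radii $\varrho_m,\varrho_{m-1},\dots,\varrho_1$. Since $f_1=0$ and $\sum_i\varrho_i\to0$, we obtain
\[
D_{n+k}(0,\partial B_1(0))\ge e^{-Ck/\sqrt m-O(k^{2/3})}\Big(\inf_{s\le\xi}\lambda_l^{(s)}\Big)^{m-1}\lambda_n .
\]
The expectation of the left side is at most $\lambda_{n+k}$. Choose $m$ so that $C/\sqrt m\le\xi\alpha$, apply Proposition \ref{pscalar}, and then take $l$ large. This proves the proposition with $k_1=ml$, and completes the proofs of Theorems \ref{new} and \ref{exponent}. \qed

\end{document}
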